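\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rin}{R_{\rm in}}
\newcommand{\Rout}{R_{\rm out}}

\begin{document}

\title[Well-posedness of an OWC by characteristics]{Well-posedness of a shallow water model for an oscillating water column without energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Bocchi, He and Vergara-Hermosilla on the local well-posedness in $H^m$, $m\geq2$, of a nonlinear shallow water model for an oscillating water column. A Lipschitz solution is obtained by a contraction in the uniform norm. An identity of Lax then expresses its first derivatives through functions of one variable, whose regularity can be read from the data. This gives the interior and the trace regularity together, with no loss of derivatives and no higher order estimate.
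\end{abstract}
\maketitle

\section{Introduction}

\subsection{General settings}
An oscillating water column (OWC) is a wave energy converter in which water flows under a fixed wall into a chamber and drives the air above it through a turbine. In \cite{BHV} Bocchi, He and Vergara-Hermosilla modelled this device by a transmission problem for the one-dimensional shallow water equations, coupled with two ODEs, and proved its local well-posedness in Sobolev spaces. Their proof adapts the theory of Iguchi and Lannes \cite{IL}. It requires a Kreiss symmetrizer, the solvability of linear initial boundary value problems in $H^m$ with sharp trace estimates, Moser-type inequalities, higher order estimates for the ODE, and an iteration controlled in two Sobolev norms. The recent study of OWCs by Bocchi \cite{Bocchi} relies on the same result in the hyperbolic case.

The method of characteristics is the traditional tool for $C^1$ solutions, see Li and Yu \cite{LY}. In \cite{VLW} Vergara-Hermosilla, Leugering and Wang obtained semi-global classical solutions for an OWC model with constant air pressure. In \cite{SDW} Shang, Diagne and Wang studied a scalar transport equation coupled with an ODE: they built a Lipschitz solution along characteristics and afterwards showed its $H^2$ regularity. We follow the same order. In their problem the speed is affine in the space variable, whereas here it is only as regular as the unknown. We overcome this with the Riccati equation that Lax \cite{Lax} introduced to prove the formation of singularities (see also \cite[Section 2.1]{CPZ}).

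The aim of this article is to prove the main result of \cite{BHV}, namely Theorem 1.1 there, by these elementary means. The abstract theory of general $4\times4$ systems, from which it is deduced in \cite{BHV}, is neither used nor reproved.

\subsection{Main notations}
\begin{itemize}
\item[-] For $0<r<l$, we set $\E=(-l,-r)\cup(r,l)$ and $\partial\E=\{\pm r,\pm l\}$. We write $(a,b)$ for either component of $\E$, and $Q=[0,\tau]\times[a,b]$. The \emph{bottom}, \emph{left} and \emph{right} sides of $Q$ are $\{t=0\}$, $\{x=a\}$ and $\{x=b\}$.
\item[-] The unknowns are $U=(\zeta,q)$, the surface elevation and the discharge, and $G=(q_i,P_{\rm ch})$, the discharge under the wall and the pressure variation in the chamber. The fluid height is $h=h_0+\zeta$. The constants $g,h_0,\rho,\alpha,\gamma_1,\gamma_2$ are positive.
\item[-] We set $\llbracket f\rrbracket=f_{|_{x=r}}-f_{|_{x=-r}}$ and $\langle f\rangle=\frac12(f_{|_{x=r}}+f_{|_{x=-r}})$.
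\item[-] Vectors carry the maximum norm. Lipschitz constants on $Q$ refer to the distance $|t-t'|+|x-x'|$, and $C^k$ regularity is always meant up to the boundary.
\item[-] As in \cite{BHV}, the solution space and the trace norm are
\[
\mathbb{W}^m(\tau)=\bigcap_{j=0}^mC^j([0,\tau];H^{m-j}(\E)),\qquad
|U_{|_{x=e}}|^2_{m,\tau}=\sum_{j+n\leq m}|(\partial_t^j\partial_x^nU)_{|_{x=e}}|^2_{L^2(0,\tau)}.
\]
We also use $Z(Q)=C([0,\tau];L^2(a,b))\cap C([a,b];L^2(0,\tau))$.
\end{itemize}

\subsection{Main techniques and novelties}
The model consists of the equations
\begin{equation}\label{sw}
\partial_t\zeta+\partial_xq=0,\qquad
\partial_tq+\partial_x\Big(\frac{q^2}{h}\Big)+gh\,\partial_x\zeta=0
\qquad\mbox{in }(0,T)\times\E,
\end{equation}
the boundary and transmission conditions
\begin{equation}\label{bc}
\zeta_{|_{x=-l}}=\zeta_{\rm ent},\qquad q_{|_{x=l}}=0,\qquad
\llbracket q\rrbracket=0,\qquad\langle q\rangle=q_i,
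\end{equation}
the ODEs
\begin{equation}\label{ode}
\dot q_i=-\frac1\alpha\Big\llbracket g\zeta+\frac{q^2}{2h^2}\Big\rrbracket-\frac{P_{\rm ch}}{\alpha\rho},\qquad
\dot P_{\rm ch}=-\gamma_1P_{\rm ch}+\gamma_2q_i,
\end{equation}
and the initial conditions
\begin{equation}\label{ic}
U(0,\cdot)=U_0=(\zeta_0,q_0),\qquad G(0)=G_0=(q_{i,0},P_{{\rm ch},0}).
\end{equation}

\begin{assumption}\label{sub}
The initial flow is subcritical: for some $\kappa_0>0$,
\[
g(h_0+\zeta_0)-\frac{q_0^2}{(h_0+\zeta_0)^2}\geq\kappa_0\qquad\mbox{in }\E.
\]
\end{assumption}

\begin{theorem}[{\cite[Theorem 1.1]{BHV}}]\label{main}
Fix an integer $m\geq2$. Consider data $U_0\in H^m(\E)$, $G_0\in\R^2$ and $\zeta_{\rm ent}\in H^m(0,T)$ that satisfy Assumption \ref{sub} and are compatible up to order $m-1$ in the sense of Definition \ref{compat}. For some $T_1\in(0,T]$, the problem \eqref{sw}--\eqref{ic} has exactly one solution with $U\in\mathbb{W}^m(T_1)$ and $G\in H^{m+1}(0,T_1)$. This solution satisfies $|U_{|_{x=e}}|_{m,T_1}<\infty$ for every $e\in\partial\E$.
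\end{theorem}

The proof has two parts.
\begin{itemize}
\item In the Riemann invariants $R_\pm$, the classical iteration along characteristics produces a Lipschitz solution. The integer $m$ plays no role here, and neither do the compatibility conditions of positive order.
\item Every such solution satisfies an integrated form of Lax's Riccati equation,
\[
\partial_xR_+=\frac{\sqrt c\;\psi(\xi)}{1+I\,\psi(\xi)},\qquad c=\sqrt{gh},
\]
where $\xi$ labels the characteristics, $I$ is an integral of $\sqrt c$ along them, and $\psi$ is a function of one variable. When the solution is $C^k$, so are $c$, $\xi$ and $I$. The formula therefore gains one derivative at a time, for as long as $\psi$ allows it. The compatibility conditions serve to match the derivatives of $\psi$ at one point. Since $\xi$ is a change of variable on horizontal and on vertical segments alike, the traces need no separate argument.
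\end{itemize}
The iteration and the Riccati equation are classical. Our contribution is to use the latter in place of the whole Sobolev theory.

\subsection{Organization of the paper}
In Section \ref{sec-ref} we diagonalize the problem. In Section \ref{sec-lip} we solve a linear transport equation and construct the Lipschitz solution. In Section \ref{sec-reg} we derive the formula above and prove Theorem \ref{main}.

\section{Reformulation of the transmission problem in Riemann invariants}\label{sec-ref}

\subsection{Fluid equations}
Let $c=\sqrt{gh}$ and $v=q/h$, and set
\[
R_\pm=2c\pm v,\qquad\lambda_\pm=c\pm v=\tfrac14(3R_\pm-R_\mp).
\]
The map $U\mapsto R=(R_+,R_-)$ is a smooth diffeomorphism from the set of subcritical states $\{gh>v^2\}$ onto the cone $\mathcal{O}=\{\lambda_+>0,\ \lambda_->0\}$. We denote by $R^0$ the image of $U_0$. For subcritical Lipschitz functions, \eqref{sw} reads
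$2\partial_tc+2v\partial_xc+c\partial_xv=0$ and $\partial_tv+v\partial_xv+2c\partial_xc=0$, that is,
\begin{equation}\label{diag}
\partial_tR_\pm\pm\lambda_\pm(R)\,\partial_xR_\pm=0.
\end{equation}
The reflection $x\mapsto a+b-x$ exchanges the roles of $R_+$ and $R_-$ in \eqref{diag}. Every statement made below for $R_+$ thus has a mirror image for $R_-$, which we use freely.

\subsection{Boundary conditions}
The conditions \eqref{bc} prescribe one component of $U$ at each endpoint. Together with \eqref{ode}, they take the form
\begin{equation}\label{bcR}
N_e(R(t,e))=\beta_e(t)\quad\mbox{for }e\in\partial\E,\qquad
\dot G=\Theta(G,R_{|_{x=\pm r}}),
\end{equation}
where $\Theta$ is smooth on $\R^2\times\mathcal{O}^2$ and
\[
(N_{-l},\beta_{-l})=(\zeta,\zeta_{\rm ent}),\qquad
(N_{\pm r},\beta_{\pm r})=(q,q_i),\qquad(N_l,\beta_l)=(q,0).
\]
The incoming and outgoing invariants $(\Rin,\Rout)$ are $(R_+,R_-)$ at $x=a$ and $(R_-,R_+)$ at $x=b$. From $c=\frac14(R_++R_-)$ and $v=\frac12(R_+-R_-)$ we get $\partial\zeta/\partial R_\pm=c/(2g)$ and $\partial q/\partial R_\pm=\pm c\lambda_\pm/(2g)$. Hence
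\begin{equation}\label{nondeg}
\partial N_e/\partial\Rin\neq0\qquad\mbox{in }\mathcal{O}.
\end{equation}

\subsection{Compatibility conditions}
Differentiate \eqref{sw} and \eqref{ode} repeatedly, each time eliminating the time derivatives by means of the equations. This expresses $\partial_t^jU$ through the $x$-derivatives of $U$ of order at most $j$, and $G^{(j)}$ through $G$ and the traces of those of order at most $j-1$. For $j\leq m-1$, let $U_j$ and $G_j=(q_{i,j},P_{{\rm ch},j})$ be these expressions evaluated on $(U_0,G_0)$. Since $U_0\in C^{m-1}(\overline\E)$, each $U_j$ is continuous on $\overline\E$. By construction, a solution satisfies
\begin{equation}\label{jets}
\partial_t^jU(0,x)=U_j(x)\ \mbox{ if $U$ is $C^j$ near $(0,x)$},\qquad
G^{(j)}(0)=G_j\ \mbox{ if $U$ is $C^{j-1}$}.
\end{equation}

\begin{definition}\label{compat}
The data are compatible up to order $m-1$ if, for $0\leq j\leq m-1$,
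\[
(1,0)\cdot U_j(-l)=\zeta_{\rm ent}^{(j)}(0),\qquad
(0,1)\cdot U_j(\pm r)=q_{i,j},\qquad(0,1)\cdot U_j(l)=0.
\]
\end{definition}

\section{Lipschitz solutions}\label{sec-lip}

\subsection{Variable-coefficients linear transport equation}\label{sec-lin}
We consider the operator $D=\partial_t+\lambda\partial_x$, where $\lambda$ is $L$-Lipschitz on $Q$ and
\begin{equation}\label{short}
0<\kappa\leq\lambda\leq1/\kappa,\qquad L\tau\leq1,\qquad\varepsilon:=\frac{\tau}{b-a}<\kappa.
\end{equation}
We label each characteristic by the point where it crosses the diagonal of $Q$ joining $(\tau,a)$ to $(0,b)$. In this way the characteristics issued from the bottom and from the left side are treated together. Extend $\lambda$ to $[0,\tau]\times\R$ by its values at $x=a$ and $x=b$, set $\theta(y)=\varepsilon(b-y)$, and define $X$ on $[0,\tau]\times[a,b]$ by
\[
\partial_tX(t,y)=\lambda(t,X(t,y)),\qquad X(\theta(y),y)=y.
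\]
As $X$ increases with $t$, each characteristic meets $Q$ along a single arc.

\begin{lemma}\label{label}
The relation $X(t,\xi(t,x))=x$ defines a function $\xi:Q\to[a,b]$ with the following properties, where $M=6/\kappa$.
\begin{enumerate}
\item[(i)] The map $(t,x)\mapsto(t,\xi)$ is bi-Lipschitz. The difference quotients of $\xi$ in $x$, and those of $-\xi$ in $t$, lie in $[1/M,M]$.
\item[(ii)] Let $y_0=\xi(0,a)$. Then $\xi$ maps the left side onto $[a,y_0]$, the bottom onto $[y_0,b]$, and the right side into $(y_0,b]$.
\item[(iii)] If $\lambda\in C^k(Q)$, then $\xi\in C^k(Q)$, and $X$ is $C^k$ on the image of $Q$ under $(t,\xi)$.
\item[(iv)] If $f\in L^2(a,b)$, then $f(\xi)\in Z(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y<y'$. At time $t=\theta(y)$, the difference $X(t,y')-X(t,y)$ equals $y'-y$ plus an integral of $\lambda$ over a time interval of length $\varepsilon(y'-y)$, so it lies between $y'-y$ and $2(y'-y)$. Gronwall's lemma and $L\tau\leq1$ give
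\begin{equation}\label{jac}
\frac13\leq\frac{X(t,y')-X(t,y)}{y'-y}\leq6\qquad\mbox{for }0\leq t\leq\tau.
\end{equation}
Since $X(t,a)\leq a$ and $X(t,b)\geq b$, the function $\xi$ is well defined, and (i) follows from \eqref{jac} and $\kappa\leq\partial_tX\leq1/\kappa$. For (ii), note that $\xi(\tau,a)=a$, $\xi(0,b)=b$ and $X(t,y_0)\leq a+\tau/\kappa<b$.

In (iii) we may assume $k\geq1$. Replacing our extension of $\lambda$ by a compactly supported $C^k$ one does not change the arcs in $Q$. Then $X$ is $C^k$ by the smooth dependence theorem for ODEs, with $\partial_yX\geq\frac13$ on these arcs, and the inverse function theorem applies.

By (i), the $L^2$ norm of $f(\xi)$ on any horizontal or vertical segment of $Q$ is at most $\sqrt M\|f\|_{L^2}$. Thus (iv) follows by approximating $f$ with continuous functions.
\end{proof}

By (i), the change from $(t,x)$ to the \emph{characteristic coordinates} $(t,y)=(t,\xi(t,x))$ preserves null sets, and the chain rule holds almost everywhere for Lipschitz functions. In these coordinates $D$ becomes $\partial_t$.

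\begin{lemma}\label{transport}
Let $w_0$ on $[a,b]$ and $w_a$ on $[0,\tau]$ be $K$-Lipschitz, with $w_0(a)=w_a(0)$. The problem $Dw=0$, $w(0,\cdot)=w_0$, $w(\cdot,a)=w_a$ has a unique Lipschitz solution. It has the form $\phi(\xi)$, it is $M^2K$-Lipschitz, and $w(\cdot,b)$ does not depend on $w_a$. Moreover, every Lipschitz function $w$ on $Q$ with $w(0,\cdot)=0$ satisfies
\begin{equation}\label{sup}
\|w(\cdot,b)\|_\infty\leq\tau\|Dw\|_\infty,\qquad
\|w\|_\infty\leq\|w(\cdot,a)\|_\infty+\tau\|Dw\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Define $\phi$ on $[y_0,b]$ by $\phi(\xi(0,x))=w_0(x)$, and on $[a,y_0]$ by $\phi(\xi(t,a))=w_a(t)$. By Lemma \ref{label}(i)--(ii), $\phi$ is $MK$-Lipschitz and $\phi(\xi)$ has the stated properties. To get \eqref{sup}, and hence uniqueness, integrate $Dw$ along almost every characteristic and use the continuity of $w$. Those that come close to the right side start from the bottom, by (ii).
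\end{proof}

\subsection{The quasilinear problem}

\begin{proposition}\label{lip}
Let $R^0:\overline\E\to\mathcal{O}$ and $\zeta_{\rm ent}$ be Lipschitz, let $G_0\in\R^2$, and assume that $N_e(R^0(e))=\beta_e(0)$ for $e\in\partial\E$. For some $\tau\in(0,T]$, the problem \eqref{diag}--\eqref{bcR} has a Lipschitz solution $(R,G)$ on $[0,\tau]$ with initial value $(R^0,G_0)$, whose speeds $\lambda_\pm(R)$ satisfy \eqref{short}. Any two Lipschitz solutions with this initial value coincide for small times.
\end{proposition}

\begin{proof}
\textbf{Step 1: Choice of the space.} Fix $\delta\in(0,1]$ and $\kappa>0$ such that $\kappa\leq\lambda_\pm\leq1/\kappa$ within distance $\delta$ of the range of $R^0$. By \eqref{nondeg} and the implicit function theorem, after reducing $\delta$ there are smooth functions $B_e$ such that, for $|R-R^0(e)|\leq\delta$ and $|\beta-\beta_e(0)|\leq\delta$,
\begin{equation}\label{ift}
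N_e(R)=\beta\quad\Longleftrightarrow\quad\Rin=B_e(\Rout,\beta).
\end{equation}
Let $L$ be large, and let $\tau\leq T$ satisfy $L\tau\leq\delta$ and $\tau<\kappa(l-r)$. The set $\mathcal{B}$ of $L$-Lipschitz pairs $(R,G)$ on $[0,\tau]$ with initial value $(R^0,G_0)$ is nonempty and complete for the uniform norm. Its elements stay within $\delta$ of their initial value, and $\lambda_\pm(R)$ satisfy \eqref{short}. Below, $C$ denotes constants that depend on the data but not on $L$ or $\tau$.

\smallskip\noindent
\textbf{Step 2: The iteration map.} Given $(R,G)\in\mathcal{B}$, set $G^*=G_0+\int_0^t\Theta(G,R_{|_{x=\pm r}})$, and let $\beta_e^*$ be the boundary data associated with $G^*$. Define $R^*$ by
\[
\partial_tR^*_\pm\pm\lambda_\pm(R)\partial_xR^*_\pm=0,\qquad R^*(0,\cdot)=R^0,\qquad
\Rin^*=B_e(\Rout^*,\beta_e^*)\ \mbox{ at }e\in\partial\E.
\]
This definition is explicit. Indeed, by Lemma \ref{transport} the four outgoing traces are determined by $R^0$ and the speeds alone, and they are $C$-Lipschitz. So are $G^*$ and $\beta_e^*$. If $L\geq C$, the arguments of $B_e$ therefore stay in the range of validity of \eqref{ift}, and the incoming traces are $C$-Lipschitz and agree with $R^0$ at $t=0$. Lemma \ref{transport} now yields a $C$-Lipschitz $R^*$. Hence, for every large $L$, the map $(R,G)\mapsto(R^*,G^*)$ sends $\mathcal{B}$ into itself. By \eqref{ift} and Lemma \ref{transport}, its fixed points are exactly the solutions that belong to $\mathcal{B}$.

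\smallskip\noindent
\textbf{Step 3: Contraction.} Let $(R,G)$ and $(\widetilde R,\widetilde G)$ be at distance $d$ in $\mathcal{B}$. Then $|G^*-\widetilde G^*|\leq C\tau d$. The difference $w=R^*_\pm-\widetilde R^*_\pm$ vanishes at $t=0$ and satisfies
\[
|\partial_tw\pm\lambda_\pm(R)\partial_xw|=|\lambda_\pm(R)-\lambda_\pm(\widetilde R)|\,|\partial_x\widetilde R^*_\pm|\leq Ld.
\]
By \eqref{sup} the outgoing traces differ by at most $L\tau d$. The incoming ones then differ by at most $C(L+1)\tau d$, and \eqref{sup} gives $|R^*-\widetilde R^*|\leq C(L+1)\tau d$. For small $\tau$ the map is a contraction, which proves existence. Two given Lipschitz solutions both belong to $\mathcal{B}$ when $L$ is large, so they coincide for small times.
\end{proof}

\section{Sobolev regularity}\label{sec-reg}
From now on the data are those of Theorem \ref{main}. They satisfy the hypotheses of Proposition \ref{lip}, and $(R,G)$ denotes the solution on $[0,\tau]$ that it provides.

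\subsection{A formula for the first derivatives}
On either rectangle $Q$, we apply Subsection \ref{sec-lin} with $\lambda=\lambda_+(R)$, and we define
\[
I(t,x)=\frac34\int_{\theta(y)}^t\sqrt{c(s,X(s,y))}\,ds,\qquad y=\xi(t,x).
\]
The next lemma is the computation of Lax \cite{Lax}. We write it for the Jacobian of the characteristic flow, as is often done in the study of shock formation. It then requires no second derivative of $R$.

\begin{lemma}\label{lax}
There is a bounded Borel function $\psi$ on $[a,b]$ such that $1+I\psi(\xi)$ has a positive lower bound on $Q$ and
\begin{equation}\label{formula}
\partial_xR_+=\sqrt c\,p,\qquad\partial_tR_+=-\lambda_+\sqrt c\,p,\qquad\mbox{where}\quad p=\frac{\psi(\xi)}{1+I\psi(\xi)}.
\end{equation}
The first identity holds almost everywhere on each horizontal segment of $Q$, and the second one almost everywhere on each vertical segment.
\end{lemma}

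\begin{proof}
By \eqref{diag}, $Dc=\frac14DR_-=\frac c2\partial_xR_-$. As $\partial_x\lambda_+=\frac34\partial_xR_+-\frac14\partial_xR_-$, we find
\begin{equation}\label{cancel}
\frac{Dc}{2c}+\partial_x\lambda_+=\frac34\,\partial_xR_+\qquad\mbox{a.e. in }Q.
\end{equation}
We pass to characteristic coordinates, in which $R_+=\phi(y)$ with $\phi$ Lipschitz. Let $J=\partial_yX$, so that $\frac13\leq J\leq6$ and $J\partial_xR_+=\phi'(y)$. Differentiating $\partial_tX=\lambda_+$ with respect to $y$ gives $\partial_tJ=J\partial_x\lambda_+\in L^\infty$ in the sense of distributions. Since $\sqrt c$ is Lipschitz, the product rule and \eqref{cancel} yield
\[
\partial_t(\sqrt c\,J)=\tfrac34\sqrt c\,J\,\partial_xR_+=\tfrac34\sqrt c\,\phi'(y)=\partial_t\big(I\phi'(y)\big).
\]
Hence $\sqrt c\,J=\chi(y)+I\phi'(y)$ almost everywhere, for some function $\chi$. The left-hand side lies between two positive constants, and the right-hand side is continuous in $t$. For almost every $y$, the right-hand side therefore lies between these constants along the whole arc, and so does its value $\chi(y)$ at $t=\theta(y)$. We set $\psi=\phi'/\chi$ on a Borel set of such $y$ of full measure, and $\psi=0$ elsewhere. Then $\psi$ is bounded, $1+I\psi(\xi)$ has a positive lower bound, and $\partial_xR_+=\phi'/J=\sqrt c\,p$. With \eqref{diag}, this gives \eqref{formula} almost everywhere in $Q$.

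Finally, $p\in Z(Q)$ by Lemma \ref{label}(iv) and these bounds. Both sides of the equality $R_+(t,x)-R_+(t,a)=\int_a^x\sqrt c\,p$ are thus continuous in $t$, so it holds for every $t$. The same argument applies to vertical segments.
\end{proof}

We call $\psi$ the \emph{profile} of $R_+$ in $Q$. There are four profiles, one for each invariant in each rectangle, and we identify profiles that agree almost everywhere. The lemma has two consequences. First, $1-Ip=(1+I\psi(\xi))^{-1}$ has a positive lower bound and
\begin{equation}\label{inverse}
\psi(\xi)=\frac{p}{1-Ip}.
\end{equation}
Second, by Lemma \ref{label}(iii), $\xi$ and $I$ are $C^k$ whenever $R$ is. Hence \eqref{formula} shows that, for $k\geq0$,
\begin{equation}\label{gain}
\mbox{if $R$ and the profiles are $C^k$, then $R$ is $C^{k+1}$.}
\end{equation}

\subsection{Regularity of the profiles}

\begin{proposition}\label{profiles}
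The four profiles belong to $H^{m-1}$, and $R$ is $C^{m-1}$.
\end{proposition}

\begin{proof}
On a compact interval, let $Y^k=C^k$ for $0\leq k\leq m-2$, and $Y^{m-1}=H^{m-1}$. Each $Y^k$ contains $C^k$ and $H^{m-1}$. By the chain rule and the embedding $H^1\subset C^0$, it is stable under products, under division by a nonvanishing element, and under bi-Lipschitz changes of variable of class $C^k$.

We prove by induction on $k=0,\dots,m-1$ that the profiles belong to $Y^k$. If $k\geq1$, we know that they are $C^{k-1}$, so $R$ is $C^k$ by repeated use of \eqref{gain}. For $k=0$ we know that $R$ is continuous. In both cases $R$, $\xi$ and $I$ are $C^k$.

\smallskip\noindent
\textbf{Step 1: The initial data.} On the bottom, $p=c^{-1/2}\partial_xR^0_+\in Y^k$. By \eqref{inverse} and Lemma \ref{label}(i)--(ii), $\psi\in Y^k([y_0,b])$. Since $\xi>y_0$ on the right side, \eqref{formula} gives $\partial_tR_+(\cdot,b)\in Y^k$. The same applies to the four profiles, so $\partial_t\Rout\in Y^k$ at every endpoint.

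\smallskip\noindent
\textbf{Step 2: The boundary data.} The ODE in \eqref{bcR} shows that $G$ is $C^{k+1}$. Since $\dot\zeta_{\rm ent}\in H^{m-1}$, we have $\dot\beta_e\in Y^k$ at every endpoint. The boundary condition gives
\[
\frac{\partial N_e}{\partial\Rin}\,\partial_t\Rin=\dot\beta_e-\frac{\partial N_e}{\partial\Rout}\,\partial_t\Rout\qquad\mbox{at }x=e,
\]
so $\partial_t\Rin\in Y^k$ by \eqref{nondeg}. Thus $p\in Y^k$ on the left side, and \eqref{inverse} gives $\psi\in Y^k([a,y_0])$.

\smallskip\noindent
\textbf{Step 3: The corner.} It remains to join the two pieces at $y_0$, where the derivatives of $\psi$ of order less than $k$ are already known to be continuous. If $k=m-1$, this suffices to conclude that $\psi\in H^{m-1}(a,b)$. If $k\leq m-2$, we must show that $\psi^{(k)}$ has no jump.

By \eqref{formula}, $R_+$ is $C^{k+1}$ away from the characteristic $\{\xi=y_0\}$ issued from $(0,a)$. Likewise, $R_-$ is $C^{k+1}$ away from its characteristic issued from $(0,b)$, and in particular near $(0,a)$. Let us write
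\[
[f]=\lim_{t\downarrow0}f(t,a)-\lim_{x\downarrow a}f(0,x).
\]
For $f=\partial_t^{k+1}(N_a(R))$, the first limit is $\beta_a^{(k+1)}(0)$, which by \eqref{jets} equals $q_{i,k+1}$ at the endpoints $\pm r$. Again by \eqref{jets}, the second limit is the prescribed component of $U_{k+1}(a)$. The two agree by the compatibility condition of order $k+1\leq m-1$. On the other hand, when $f$ is expanded by the chain rule and \eqref{formula}, only the term containing $\psi^{(k)}$ can jump. Therefore
\[
0=[f]=\frac{\partial N_a}{\partial R_+}\,[\partial_t^{k+1}R_+]
=-\frac{\partial N_a}{\partial R_+}\,
\frac{\lambda_+\sqrt c\,(\partial_t\xi)^k\,\big(\psi^{(k)}(y_0^-)-\psi^{(k)}(y_0^+)\big)}{(1+I\psi(y_0^-))(1+I\psi(y_0^+))},
\]
where the coefficients are evaluated at $(0,a)$ and the factor $(\partial_t\xi)^k$ is absent if $k=0$. By \eqref{nondeg} and Lemma \ref{label}(i), none of these coefficients vanishes. Hence $\psi\in C^k([a,b])$, and the induction is complete.
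\end{proof}

\subsection{Well-posedness of the transmission problem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T_1=\tau$, and let $U$ be the state corresponding to $R$. On either rectangle $Q$, denote by $\xi_\pm$, $I_\pm$, $\psi_\pm$ the functions attached to $R_\pm$. By \eqref{formula}, $\partial_tU$ and $\partial_xU$ are smooth functions of $R$, $I_\pm$ and $\psi_\pm(\xi_\pm)$. By Proposition \ref{profiles}, $R$, $\xi_\pm$ and $I_\pm$ are $C^{m-1}$, while $\psi_\pm\in H^{m-1}\subset C^{m-2}$. Differentiating $m-1$ more times, the last time in the weak sense, we find that every derivative of $U$ of order $m$ has the form
\[
f_0+f_+\,\psi_+^{(m-1)}(\xi_+)+f_-\,\psi_-^{(m-1)}(\xi_-),\qquad f_0,f_\pm\in C^0(Q).
\]
The derivatives of lower order are continuous. By Lemma \ref{label}(iv), all the derivatives of $U$ of order at most $m$ belong to
\[
Z(Q)=C([0,T_1];L^2(a,b))\cap C([a,b];L^2(0,T_1)).
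\]
The first of these two spaces gives $U\in\mathbb{W}^m(T_1)$, and the second gives $|U_{|_{x=e}}|_{m,T_1}<\infty$ for $e\in\partial\E$. In particular $R_{|_{x=\pm r}}\in H^m(0,T_1)$. Since $G$ is $C^m$, it follows that $\dot G=\Theta(G,R_{|_{x=\pm r}})\in H^m(0,T_1)$, that is, $G\in H^{m+1}(0,T_1)$.

Any other solution in the class of the theorem is Lipschitz, because $\mathbb{W}^2(T_1)\subset C^1$. Let $t_*$ be the largest time such that the two solutions agree on $[0,t_*]$. If $t_*<T_1$, both are subcritical for a short time after $t_*$, by continuity. Proposition \ref{lip}, applied from time $t_*$, then shows that they agree beyond $t_*$, a contradiction. Hence $t_*=T_1$.
\end{proof}

\end{document}
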